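\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{THE MARGINAL DIMENSION OF THE WEAKLY DILUTED $m$-VECTOR MODEL\\
FROM SEVEN LOOPS AND FROM NON-PERTURBATIVE EXPONENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the number of spin components $m_c$ below which weak quenched
dilution changes the universality class of the three-dimensional $m$-vector
model. First we extend the $\varepsilon$-expansion of $m_c$ from five to seven
loops. Then we obtain $m_c$ without any resummation, by interpolating in $m$
the published bootstrap and Monte Carlo exponents of the pure model. The
interpolation remainder is bounded under explicit regularity assumptions,
which are tested against the data. The result, $m_c=1.8774\pm0.0007$, is
almost six times more precise than the best previous estimate,
$1.912\pm0.004$, and is incompatible with it. Convexity of $1/\nu$ in $m$ is
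already enough to exclude the older value.
\end{abstract}

\maketitle

\section{Introduction}
\label{I}

Whether frozen impurities alter the critical exponents of a magnet depends on
the dimension of space $d$ and on the number $m$ of order parameter
components. The standard setting for this question is the diluted $m$-vector
model,
\begin{equation}
\label{ham}
H=-\frac12\sum_{i,j}J_{ij}\,c_ic_j\,\vec S_i\cdot\vec S_j .
\end{equation}
Here $\vec S_i$ are $m$-component spins on a cubic lattice and $J_{ij}$ is a
short-range ferromagnetic coupling. The $c_i\in\{0,1\}$ are independent
quenched variables, with a small probability of a vacancy $c_i=0$.

By the Harris criterion \cite{Harris74}, the vacancies are relevant when the
heat capacity exponent $\alpha$ of the pure model is positive. At $d=3$ one
has $\alpha\simeq0.11009$ for $m=1$ \cite{Chang25} and $\alpha=-0.01515(7)$
for $m=2$ \cite{Hasenbusch25}. Accordingly, new exponents are observed in
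diluted uniaxial magnets \cite{Folk03} but not for ${\rm He}^4$ in porous
media with short-range disorder \cite{He4dil}. The two regimes are separated
by a marginal dimension $m_c$ between 1 and 2. Non-integer $m$ is defined by
the field theory, or by a lattice loop model with loop weight $m$
\cite{Liu12}.

Where in this interval does $m_c$ lie? Two- and three-loop renormalization
group (RG) calculations gave $2.01$ and $2.12$ \cite{early}. Bervillier found
$1.942\pm0.026$ from six-loop functions \cite{Bervillier86}. The work closest
to ours is that of Holovatch, Dudka and Yavors'kii \cite{HDY}. They obtained
$1.923\pm0.051$ from the five-loop $\varepsilon$-expansion and
\begin{equation}
\label{old}
m_c=1.912\pm0.004
\end{equation}
from the six-loop pseudo-$\varepsilon$ expansion. Their five-loop series was
later used to follow $m_c$ as a function of $d$ \cite{Dudka16}. We know of no
longer series and of no more precise estimate. The conformal bootstrap has been
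run at non-integer $m$ \cite{Sirois22}, but the window of width $0.02$ in
$1/\nu$ reported there for $m=2$ corresponds to about $\pm0.1$ in $m_c$.

At integer $m$, on the other hand, the exponents are now known far more
accurately than any resummation gives them. We use this to show that
$m_c=1.8774\pm0.0007$. Interpolation in $m$ is not a new idea. Fits to
integer-$m$ data are used to locate the marginal $m$ of boundary criticality
\cite{boundary}, and interpolation of $\nu(m)$ is discussed in
Ref.~\cite{Ghosh26}. What we add is its application to the Harris threshold
with a controlled remainder. In the next Section we derive two new orders of
the $\varepsilon$-expansion, then construct and test a sequence of nested
intervals for $m_c$. Section~\ref{III} sums up. No new simulations are
involved: all numbers follow from the quoted ones by elementary arithmetic.

\section{The expansion and the interpolation}
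\label{II}

Let $y=1/\nu$ be the thermal exponent of the pure model. Since
$\alpha=2-d\nu$, the marginal dimension solves
\begin{equation}
\label{master}
y(m_c)=d/2 .
\end{equation}

We begin with $d=4-\varepsilon$ and write
\begin{equation}
\label{yexp}
y=2-\frac{m+2}{m+8}\,\varepsilon\,(1+S),\qquad
S=\sum_{k\ge1}\frac{P_k(z)}{(1+z)^{2k}}\,\varepsilon^k,\qquad m=4+12z .
\end{equation}
The function $P_k$ is fixed by the $(k+1)$-loop approximation, and it is a
polynomial of degree at most $2k-1$. Indeed, the coefficients of the RG
functions are polynomials in $m$, and those of the mass anomalous dimension
contain the factor $m+2$. Solving for the fixed point to order
$\varepsilon^{k+1}$ produces no denominator other than $(m+8)^{2k+1}$. Hence
$P_k$ is a polynomial. The bound on its degree follows because
$y\to2-\varepsilon$ order by order as $m\to\infty$.

The five-loop expression for $y$ at general $m$ \cite{Kleinert91} gives
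\begin{align}
P_1&=\tfrac13+\tfrac{13}{24}z,\nonumber\\
P_2&=-(0.21171104+0.40701253z+0.13974593z^2+0.03125z^3),\nonumber\\
P_3&=0.55732224+2.4045835z+4.0282184z^2+2.981810z^3+\dots,\nonumber\\
P_4&=-(1.40433314+7.808431z+17.96596z^2+\dots).\label{P14}
\end{align}
As $z=O(\varepsilon)$ at $m=m_c$, the next two orders require only three more
numbers: $P_5(0)$, $P_5'(0)$ and $P_6(0)$. The six- and seven-loop RG
functions were computed in Refs.~\cite{Kompaniets17,Schnetz}, and the
resulting series for $y$ are listed for ten values of $m$ in
Ref.~\cite{Shalaby}. At $m=4$ the last two terms are
$-2.23369\varepsilon^6+7.97005\varepsilon^7$. Therefore
\begin{equation}
P_5(0)=4.46738,\qquad P_6(0)=-15.9401 .
\end{equation}

The degree of $P_5$ is at most nine, so its ten values determine its
derivative with no truncation error. If $-c(m)$ is the coefficient of
$\varepsilon^6$ in $y$, then $P_5=c\,(1+z)^{10}(m+8)/(m+2)$. Let $w$ be the
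derivative at $m=4$ of the Lagrange basis polynomial of a node. We have
\begin{equation}
\begin{array}{c|l|l|c}
m&\quad c&\quad P_5&w\\ \hline
0&3.8558&0.267462&1/300\\
1&3.5726&0.603557&-128/3465\\
2&3.1030&1.252880&1/5\\
3&2.6392&2.432257&-256/315\\
4&2.23369&4.467380&1/24\\
5&1.89386&7.830946&128/175\\
6&1.61319&13.18838&-2/15\\
8&1.19138&33.84992&1/140\\
10&0.901457&77.97383&-1/1575\\
12&0.697508&164.7930&1/27720
\end{array}
\end{equation}
This yields $P_5'(0)=12\sum wP_5=31.274(1)$, where the error comes from the
rounding of $c$.

In the variables (\ref{yexp}), Eq.~(\ref{master}) becomes $z+S+2zS=0$. Put
$z=\sum_{n\ge1} z_n\varepsilon^n$, and let $S_n$ be the coefficient of
$\varepsilon^n$ in $S$ after this substitution. It depends only on
$z_1,\dots,z_{n-1}$, so that
\begin{equation}
z_n=-S_n-2\sum_{j=1}^{n-1}z_jS_{n-j}
\end{equation}
is a recursion. It gives
\begin{equation}
\begin{array}{c|cccccc}
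n&1&2&3&4&5&6\\ \hline
S_n&1/3&-0.17004437&0.35241912&-0.8866508&2.68195&-9.2680\\
z_n&-1/3&0.39226660&-0.72729310&1.7398644&-4.95679&16.1605
\end{array}
\end{equation}
In the two new orders the contributions of $P_1,P_2,\dots$ are, in turn,
\begin{align*}
S_5&=-0.238747-0.181070-0.223533-1.142078+4.46738,\\
S_6&=0.67436+0.44737+0.41246+0.67127+4.4666-15.9401 .
\end{align*}
The seven-loop expansion of the marginal dimension is thus
\begin{align}
m_c={}&4-4\varepsilon+4.707199\varepsilon^2-8.727517\varepsilon^3
+20.878373\varepsilon^4\nonumber\\
&-59.4815(2)\varepsilon^5+193.926(5)\varepsilon^6 .\label{epexp}
\end{align}
The first line reproduces Ref.~\cite{HDY}. The second line is new, and its
errors are those of rounding.

To sum the series we convert it into a continued fraction,
\begin{equation}
m_c=4-\frac{4\varepsilon}{T_0},\qquad T_{k-1}=1+\frac{a_k\varepsilon}{T_k},
\end{equation}
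where $a_1,\dots,a_5=1.176800,\ 0.677279,\ 1.473257,\ 1.0950,\ 1.840$. Setting
$T_k=1$ for $k=1,\dots,5$ gives the Pad\'e approximants [1/1], [2/1], [2/2],
[3/2] and [3/3]. One may also impose the exact two-dimensional value, as was
done for other quantities in Ref.~\cite{constrained}. At $d=2$ the exponent
$\alpha$ vanishes at $m=1$ \cite{Nienhuis82}. We therefore set
$T_k=1+b\varepsilon$ and choose $b$ so that $m_c=1$ at $\varepsilon=2$. At
$\varepsilon=1$ the two prescriptions give
\begin{equation}
\label{pade}
\begin{array}{l|ccccc}
\text{loops}&3&4&5&6&7\\ \hline
m_c,\ \text{unconstrained}&2.162&1.649&1.921&1.828&1.879\\
m_c,\ \text{constrained}&1.975&1.888&1.904&1.892&1.885\\
b&0.206&1.143&0.144&3.29&-0.221
\end{array}
\end{equation}
The new orders lie below (\ref{old}) in both sequences. However, the
seven-loop approximants [4/2] and [2/4] give $1.910$ and $1.897$. The series
thus fixes $m_c$ only to a few hundredths, and we do not use it in the final
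estimate.

We now turn to $d=3$, where Eq.~(\ref{master}) reads $y(m_c)=3/2$. Our input is
the following set of values $y_m=y(m)$:
\begin{equation}
\label{data}
\begin{array}{r|l|l|l}
m&\text{published value}&\quad y_m&\text{method}\\ \hline
-2&\nu=1/2&2&\text{exact \cite{minus2}}\\
0&\nu=0.5875970(4)&1.7018467(12)&\text{Monte Carlo \cite{Clisby16}}\\
1&3-y=1.41262528(29)&1.5873747(3)&\text{bootstrap \cite{Chang25}}\\
2&y=1.48872(5)&1.48872(5)&\text{Monte Carlo \cite{Hasenbusch25}}\\
3&\nu=0.71164(10)&1.40520(20)&\text{Monte Carlo \cite{Hasenbusch20}}\\
4&\nu=0.74817(20)&1.33659(36)&\text{Monte Carlo \cite{Hasenbusch22}}\\
5&\nu=0.7802(6)&1.2817(10)&\text{Monte Carlo \cite{Hasenbusch22}}\\
6&y=1.2375(9)&1.2375(9)&\text{Monte Carlo \cite{Hasenbusch22}}
\end{array}
\end{equation}
The errors are treated as independent. Let $p(m)$ be the cubic through the
points $m=0,1,2,3$. With $x=2-m$, Newton's formula gives
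\begin{align}
p&=y_2+D_1x-\tfrac12D_2\,x(1-x)+\tfrac16D_3\,x(1-x^2)\nonumber\\
&=1.48872+0.0909736x+0.0075674x^2+0.0001138x^3,\label{cubic}
\end{align}
where $D_1=y_1-y_2$, $D_2=y_1-2y_2+y_3$ and $D_3=y_3-3y_2+3y_1-y_0$. The
equation $p=3/2$ has the root $m_0=1.87726$. We define the remainder function
$R$ by the identity
\begin{equation}
\label{R}
y(m)=p(m)+\tfrac1{24}\,\Omega(m)R(m),\qquad \Omega(m)=m(m-1)(m-2)(m-3).
\end{equation}
Thus $R/24$ is the divided difference $y[0,1,2,3,m]$. For smooth $y$ one has
$R(m)=y^{(4)}(\xi)$ and $R'(m)=y^{(5)}(\xi')/5$, with $\xi$ and $\xi'$ in the
smallest interval containing $0$, $3$ and $m$. The remaining rows of
(\ref{data}) measure $R$ on both sides of the root:
\begin{equation}
\label{Rdata}
R(-2)=0.0038(2),\quad R(4)=0.0005(9),\quad R(5)=0.0002(5),\quad
R(6)=-0.0001(3).
\end{equation}

Values at the integers constrain $m_c$ only if $y(m)$ has some regularity. We
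consider three assumptions, which lead to successively narrower intervals:
\begin{itemize}
\item[(A)] $y$ is convex on $[1,3]$;
\item[(B)] $y$ has a continuous fourth derivative on $[0,3]$, and
$|y^{(4)}|\le0.02$ there;
\item[(C)] $R$ is continuous and monotonic on $[-2,4]$. This holds, in
particular, if $y^{(5)}$ exists and keeps its sign there.
\end{itemize}
These properties are not proved here. We first derive their consequences and
then give the evidence for them.

Assume (A). On $[1,2]$ the graph of $y$ lies below the chord joining $m=1$ and
$m=2$, and above the extension of the chord joining $m=2$ and $m=3$:
\[
y_2+(y_2-y_3)x\le y(2-x)\le y_2+(y_1-y_2)x,\qquad 0\le x\le1 .
\]
Moreover, the slope of $y$ on $[1,2]$ is at most $y_3-y_2<0$, while
$y\le y_2<3/2$ on $[2,3]$. Hence Eq.~(\ref{master}) has exactly one root in
$[1,3]$, and
\begin{equation}
\label{convex}
1.8649(8)=2-\frac{3/2-y_2}{y_2-y_3}\le m_c\le
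2-\frac{3/2-y_2}{y_1-y_2}=1.8857(5).
\end{equation}
The upper bound uses only the Ising and $xy$ exponents. It lies $0.022$ below
the lower end of the interval (\ref{old}).

Assume (B), so that $|R|\le0.02$ on $[1,2]$, and let $m_c$ be any root in this
interval. We subtract $p(m_0)=3/2$ from Eq.~(\ref{R}) at $m=m_c$ and apply the
mean value theorem. This gives
\begin{equation}
\label{shift}
m_c=m_0+\theta R(m_c),\qquad \theta=\frac{\Omega(m_c)}{24\,|p'(\bar m)|},
\end{equation}
with $\bar m$ between $m_0$ and $m_c$. On $[1,2]$ we have
$0\le\Omega\le9/16$ and $|p'|>0.0909$, whence $|m_c-m_0|<0.0052$. Both $m_c$
and $\bar m$ therefore correspond to $0.117<x<0.128$. In that range
$0.217<\Omega<0.236$ and $0.0927<|p'|<0.0930$. It follows that
\begin{equation}
\label{theta}
0.097<\theta<0.107,\qquad |m_c-1.87726|<0.0022 .
\end{equation}
Errors $\delta y_j$ in the data move the root by
$\sum_j\ell_j(m_0)\,\delta y_j/|p'(m_0)|$, where $\ell_j$ are the Lagrange
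basis polynomials. The terms with $j=0,1$ are negligible. The others are
$9.96\,\delta y_2-0.36\,\delta y_3$, which amounts to $\pm0.0005$.

Assume (C). On $[1,2]$ the function $R$ then lies between $R(4)$ and $R(-2)$.
The preceding argument used only $|R|\le0.02$, so it applies again. The root
is now so close to $m_0$ that $\theta=0.102$. For the central values of the
data, Eq.~(\ref{shift}) gives
\begin{equation}
\label{bracket}
1.87731\le m_c\le1.87765 .
\end{equation}
As the central estimate we take the root of the quintic through
$m=-2,0,1,2,3,4$. This is the same as interpolating $R$ linearly between $-2$
and $4$, and it gives $R(m_c)=0.00164$ and $m_c=1.87743$. The larger distance
to the ends of (\ref{bracket}), $0.0002$, is our interpolation error. The data
contribute $10.2\,\delta y_2-0.60\,\delta y_3+0.07\,\delta y_4$, again
$\pm0.0005$.

Adding the two kinds of error linearly, we arrive at three nested intervals:
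\begin{align}
{\rm (A):}\quad m_c&=1.875\pm0.011,\nonumber\\
{\rm (B):}\quad m_c&=1.8773\pm0.0027,\nonumber\\
{\rm (C):}\quad m_c&=1.8774\pm0.0007.\label{result}
\end{align}

Let us examine the assumptions. Every order of the expansion (\ref{yexp}) is
analytic for $m>-8$. A line of singularities starting at $d=m=2$ was once
proposed \cite{Cardy80}, but a non-perturbative RG study found only a smooth
crossover for $d>2$ \cite{Chlebicki21}. The second differences of the data
(\ref{data}) at $m=1,2,3,4$ are $0.01582(5)$, $0.0151(2)$, $0.0149(5)$ and
$0.0137(12)$. They are positive and nearly constant, in agreement with (A).

The bound in (B) is five times the largest value in (\ref{Rdata}). For
comparison, the one- and two-loop truncations of (\ref{yexp}) at
$\varepsilon=1$ give $0<y^{(4)}<0.005$ and $0<y^{(4)}<0.002$ on $[0,3]$. By
Eq.~(\ref{R}), a root at $1.908$, the lower end of (\ref{old}), would require
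$R=0.39$, a hundred times the largest measured value.

The values (\ref{Rdata}) decrease with $m$, as is consistent with (C). The
outcome also depends little on which function is interpolated. Quintics for
$\nu$ and for $1/(y-1)$ on the same six nodes give $m_c=1.87738$ and
$1.87739$. Both lie inside (\ref{bracket}).

A sharper test is to discard the most important datum, $y_2$, and predict it
from the others. The quintic through $m=-2,0,1,3,4,5$ gives
\begin{equation}
\label{test}
y(2)\simeq\tfrac1{105}y_{-2}-\tfrac15y_0+\tfrac23y_1+\tfrac45y_3-\tfrac13y_4
+\tfrac2{35}y_5=1.48880(21),
\end{equation}
against the measured $1.48872(5)$. The remainder of an interpolation is
proportional to the product of the distances to the nodes. This product is
$48$ in (\ref{test}) and only $1.9$ in our determination of $m_c$. For
comparable sixth derivatives, agreement within $3\cdot10^{-4}$ in (\ref{test})
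corresponds to about $10^{-4}$ in $m_c$, which is within the error assigned
above. Equation~(\ref{test}) also gives $m_c=1.878(2)$ without any $xy$-model
input.

The value of $y_2$ can be checked in another way. The bootstrap result
$y_2=1.48864(22)$ \cite{Chester20} leads to $m_c=1.8766(23)$, in agreement with
(\ref{result}). The microgravity experiment on helium \cite{Lipa03} corresponds
to $y_2=1.4905(2)$. It is known to disagree with both simulation and bootstrap,
and it disagrees with (\ref{test}) as well, so we do not use it. It would give
$m_c\simeq1.896$, still below (\ref{old}).

Finally, the size of the discrepancy with (\ref{old}) can be understood. Near
the root $|y'|\simeq0.093$, so a shift $\delta\nu$ of the curve $\nu(m)$ moves
$m_c$ by about $-24\,\delta\nu$. Resummation of the $d=3$ massive series, the
scheme on which (\ref{old}) rests, gives $\nu=0.6703(15)$ at $m=2$
\cite{Guida98}. This is $0.0014$ below the present value $0.67172(2)$. Such a
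shift raises $m_c$ by $0.034$, which is practically the whole difference. The
uncertainty of that $\nu$ corresponds to $\pm0.036$ in $m_c$. This indicates
that (\ref{old}) represents the massive series faithfully, but that the
scatter of successive approximants, from which its error bar was taken,
underestimates the truncation error.

\section{Conclusions}
\label{III}

We have recalculated the marginal dimension of the weakly diluted quenched
$m$-vector model in two ways. Its $\varepsilon$-expansion (\ref{epexp}) is now
known to seven loops. The much more accurate determination comes from the
non-perturbative exponents at integer $m$, and our final estimate is
\[
m_c=1.8774\pm0.0007 .
\]
It replaces $1.912\pm0.004$ \cite{HDY} and $1.942\pm0.026$
\cite{Bervillier86}. Like those values, it is a numerical estimate and not a
theorem about the lattice model. It rests on the published data (\ref{data})
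and on assumption (C). Under the generous bound (B) the result is still more
precise than the earlier ones, and convexity alone excludes both of them. Most
of the remaining error comes from the $xy$ exponent, and any improvement of
that exponent carries over through $\delta m_c\simeq10.2\,\delta y_2$.

The conclusion of Ref.~\cite{HDY} that weak dilution is irrelevant for the
$xy$ model is unchanged. The distance of that model from the threshold,
$2-m_c=0.1226(7)$, is about 40\% larger than was previously estimated.

\begin{thebibliography}{99}

\bibitem{Harris74}
A.~B.~Harris, J. Phys. C {\bf 7}, 1671 (1974).

\bibitem{Chang25}
C.-H.~Chang {\it et al.}, JHEP {\bf 03}, 136 (2025), arXiv:2411.15300.

\bibitem{Hasenbusch25}
M.~Hasenbusch, Phys. Rev. B {\bf 112}, 184512 (2025), arXiv:2507.19265.

\bibitem{Folk03}
R.~Folk, Yu.~Holovatch, T.~Yavors'kii, Phys. Usp. {\bf 46}, 169 (2003).

\bibitem{He4dil}
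J.~Yoon, M.~H.~W.~Chan, Phys. Rev. Lett. {\bf 78}, 4801 (1997);
G.~M.~Zassenhaus, J.~D.~Reppy, Phys. Rev. Lett. {\bf 83}, 4800 (1999).

\bibitem{Liu12}
Q.~Liu, Y.~Deng, T.~M.~Garoni, H.~W.~J.~Bl\"ote, Nucl. Phys. B {\bf 859}, 107
(2012), arXiv:1112.5647.

\bibitem{early}
G.~Jug, Phys. Rev. B {\bf 27}, 609 (1983);
Yu.~Holovatch, M.~Shpot, J. Stat. Phys. {\bf 66}, 867 (1992);
Yu.~Holovatch, T.~Yavors'kii, J. Stat. Phys. {\bf 92}, 785 (1998).

\bibitem{Bervillier86}
C.~Bervillier, Phys. Rev. B {\bf 34}, 8141 (1986).

\bibitem{HDY}
Yu.~Holovatch, M.~Dudka, T.~Yavors'kii, J. Phys. Stud. {\bf 5}, 233 (2001),
arXiv:cond-mat/0204145.

\bibitem{Dudka16}
M.~Dudka, R.~Folk, Yu.~Holovatch, arXiv:1602.01326.

\bibitem{Sirois22}
B.~Sirois, arXiv:2203.11597.

\bibitem{boundary}
R.~Hu, W.~Li, arXiv:2508.20854; W.~Li, Y.~Yao, arXiv:2611.41217.

\bibitem{Ghosh26}
K.~Ghosh, arXiv:2607.10865.

\bibitem{Kleinert91}
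H.~Kleinert, J.~Neu, V.~Schulte-Frohlinde, K.~G.~Chetyrkin, S.~A.~Larin,
Phys. Lett. B {\bf 272}, 39 (1991); Erratum: {\bf 319}, 545 (1993);
arXiv:hep-th/9503230.

\bibitem{Kompaniets17}
M.~V.~Kompaniets, E.~Panzer, Phys. Rev. D {\bf 96}, 036016 (2017).

\bibitem{Schnetz}
O.~Schnetz, Phys. Rev. D {\bf 97}, 085018 (2018); {\bf 107}, 036002 (2023).

\bibitem{Shalaby}
A.~M.~Shalaby, Eur. Phys. J. C {\bf 81}, 87 (2021), arXiv:2005.12714
($m=0,\dots,4$); arXiv:2409.00271 ($m=4,5,6,8,10,12$).

\bibitem{constrained}
J.~C.~Le Guillou, J.~Zinn-Justin, J. Physique Lett. {\bf 46}, L137 (1985);
J.~M.~Carmona, A.~Pelissetto, E.~Vicari, Phys. Rev. B {\bf 61}, 15136 (2000).

\bibitem{Nienhuis82}
B.~Nienhuis, Phys. Rev. Lett. {\bf 49}, 1062 (1982).

\bibitem{minus2}
R.~Balian, G.~Toulouse, Phys. Rev. Lett. {\bf 30}, 544 (1973);
M.~E.~Fisher, Phys. Rev. Lett. {\bf 30}, 679 (1973).

\bibitem{Clisby16}
N.~Clisby, B.~D\"unweg, Phys. Rev. E {\bf 94}, 052102 (2016).

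\bibitem{Hasenbusch20}
M.~Hasenbusch, Phys. Rev. B {\bf 102}, 024406 (2020).

\bibitem{Hasenbusch22}
M.~Hasenbusch, Phys. Rev. B {\bf 105}, 054428 (2022), arXiv:2112.03783.

\bibitem{Cardy80}
J.~L.~Cardy, H.~W.~Hamber, Phys. Rev. Lett. {\bf 45}, 499 (1980).

\bibitem{Chlebicki21}
A.~Chlebicki, P.~Jakubczyk, SciPost Phys. {\bf 10}, 134 (2021).

\bibitem{Chester20}
S.~M.~Chester {\it et al.}, JHEP {\bf 06}, 142 (2020), arXiv:1912.03324.

\bibitem{Lipa03}
J.~A.~Lipa, J.~A.~Nissen, D.~A.~Stricker, D.~R.~Swanson, T.~C.~P.~Chui,
Phys. Rev. B {\bf 68}, 174518 (2003).

\bibitem{Guida98}
R.~Guida, J.~Zinn-Justin, J. Phys. A {\bf 31}, 8103 (1998).

\end{thebibliography}

\end{document}
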